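\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ulim}[1]{\lim_{#1,\,\U}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The stable fixed point property and reflexivity]{The stable fixed point property does not imply reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Fixed point property, nonexpansive mappings, stability, James space, projection schemes, direct sums}

\subjclass[2020]{47H10, 47H09, 46B03, 46B20}

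\begin{abstract}
We construct a nonreflexive Banach space $X$ and a number $L>1$ such that every Banach space at Banach--Mazur distance less than $L$ from $X$ has the fixed point property (FPP) for nonexpansive mappings. Hence the stable fixed point property does not imply reflexivity. The space $X$ is a renorming of the James space. The proof adapts the head and tail method developed by Dom\'{\i}nguez Benavides, Jap\'on and Lin for projection schemes to a norm in which a small head strictly shortens certain oscillating tails.

The construction depends on the choice of a sign, and the direct sum of the two resulting spaces fails the FPP for every monotone norm. In particular, the FPP is not preserved by $\ell_p$-sums of two spaces for any $1\le p\le\infty$. We also obtain a nonreflexive Banach space with the fixed point property for asymptotically nonexpansive mappings.
\end{abstract}

\maketitle

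\section{Introduction}

A self-mapping $T$ of a subset of a Banach space $X$ is nonexpansive if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y$ in its domain. The space has the fixed point property (FPP) when such a mapping has a fixed point whenever its domain is nonempty, closed, bounded and convex. It has the \emph{stable} FPP when there is $L>1$ such that the FPP holds in every Banach space $Y$ whose Banach--Mazur distance $d(X,Y)$ to $X$ is less than $L$.

Stability has been part of metric fixed point theory for a long time. Bynum \cite{By} established it for uniformly convex spaces, and much work went into enlarging the admissible constants; see \cite{Lin99} for Hilbert space. A recent preprint of OpenAI \cite{OAI} proves that all reflexive spaces have the FPP, and therefore the stable FPP. We shall not use this result.

In the converse direction, P.K. Lin \cite{Lin08} renormed $\ell_1$ to have the FPP. More nonreflexive examples followed (see for instance \cite{HJ}), and Dom\'{\i}nguez Benavides, Jap\'on and Lin \cite{DJL} have now found a large class of them, which includes variable Lebesgue spaces. All these spaces contain $\ell_1$, and this rules out stability. Indeed, Dom\'{\i}nguez Benavides \cite{DB} proved that no renorming of $\ell_1$ has the stable FPP, and a small perturbation of the norm of a subspace extends to a small perturbation of the norm of the whole space. It was thus still possible that the FPP occurs outside reflexivity only for exceptional norms, and the following question remained:
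\begin{center}
\emph{Does the stable FPP imply reflexivity?}
\end{center}

\medskip

The purpose of this paper is to answer it in the negative. We start from the idea behind \cite[Theorem 5.4]{DJL}, which has its origin in \cite{Lin08}. There a family of projections, called a projection scheme, splits each vector into a head and a tail. One chooses an approximate fixed point sequence whose distance to its limit for the scheme is almost minimal, and mixes its terms with a point of the domain which is kept fixed. A contradiction arises because a small head adds much less than its own length to the norm of an escaping tail. We follow this strategy with a norm in which the contribution of the head is \emph{negative}, provided that the tail oscillates in a prescribed way. The gain is a fixed proportion of the norm, and so it survives small renormings.

\medskip

Section 2 collects the tools that we need, including some elementary estimates in the James space $J$. With its usual norm this space fails the FPP. (Khamsi's fixed point theorem for the James space \cite{Kh} concerns weakly compact sets.)

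In Section 3 we define two renormings $X_+$ and $X_-$ of $J$. The position of a head is coded by the number of oscillations of a tail. Coding by lacunary lengths is a device due to Maurey and Rosenthal \cite{MR}; see also \cite{GM}.

Sections 4 and 5 prove the main result. In Section 4 we show that a mapping with Lipschitz constant close to one cannot erase heads while it preserves the mass that escapes to infinity. The tool is Ramsey's theorem, used in the spirit of Kalton's work on Lipschitz maps defined on finite sets of integers \cite{Ka}. In Section 5 we show that, in the absence of recurrent points, a high iterate of the mapping would do exactly that. It follows that $X_+$ and $X_-$ have the stable FPP (Theorem \ref{stable}).

Section 6 deals with a second problem. Whether the FPP passes to direct sums has been investigated since the work of Belluce, Kirk and Steiner \cite{BKS}. Positive answers are known under geometric assumptions on the summands \cite{PW,W1,W2}, and the general case is recalled as open for $\ell_2$-sums in \cite[Section 5]{DJL}. We prove that $X_+\oplus X_-$ fails the FPP for every monotone norm on the sum (Theorem \ref{sum}).

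The last section contains further consequences. The main one is a nonreflexive space in which asymptotically nonexpansive mappings of closed bounded convex sets have fixed points. We know of no earlier example of this kind.

\section{Preliminaries: fixed point tools and the James space}

All Banach spaces are real, and $\N=\{1,2,\dots\}$.

\subsection{Fixed point tools}

We write $\Lip(T)$ for the Lipschitz constant of $T$. A mapping $T:C\to C$ is asymptotically regular if $\|T^{n+1}x-T^nx\|\to0$ for all $x\in C$. The following theorem is due to Ishikawa \cite{Is}.

\begin{lemma}\label{ishikawa}
If $C$ is a closed bounded convex subset of a Banach space and $T:C\to C$ is nonexpansive, then $\frac12(\Id+T)$ is asymptotically regular.
\end{lemma}

By the Ellis--Numakura lemma (see \cite{HS}) there is a free ultrafilter $\U$ on $\N$ which is idempotent, that is,
\begin{equation}\label{idem}
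\ulim{m}\ \ulim{n} f(m+n)=\ulim{n} f(n)
\end{equation}
for every bounded $f:\N\to\R$. We fix such a $\U$ and call $z\in C$ \emph{recurrent} for $T$ if $\ulim{n}\|T^nz-z\|=0$.

\subsection{The James space and its projection scheme}

An \emph{interval} is a finite, possibly empty, set of consecutive positive integers. For an interval $I$ and a real sequence $x$, put $I^*(x)=\sum_{i\in I}x(i)$. The James space $J$ \cite{Ja} consists of the sequences for which
$$
\|x\|_J=\sup\Big(\sum_k I_k^*(x)^2\Big)^{1/2}<\infty,
$$
where the supremum runs over finite families of pairwise disjoint intervals. Let $(e_n)$ be the unit vectors, $P_n$ the projection onto the first $n$ coordinates and $Q_n=\Id-P_n$. The definition gives
\begin{equation}\label{pyth}
\|P_nx\|_J^2+\|Q_nx\|_J^2\le\|x\|_J^2 .
\end{equation}
Since $\|P_nx\|_J\to\|x\|_J$, it follows that $Q_nx\to0$. Closed balls are compact for coordinatewise convergence. In the language of \cite{DJL}, $(P_n)$ defines a boundedly complete projection scheme on $(J,\|\cdot\|_J)$.

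The functionals $s_n(x)=\sum_{i\le n}x(i)$ and $s(x)=\lim_ns_n(x)$ have norm one. As $(e_n)$ is coordinatewise null and $s(e_n)=1$, the space $J$ is not reflexive. We call the numbers $s_n(x)$ and $s(x)-s_{n}(x)$, for $n\ge0$, the initial and final sums of $x$.

We write $x<y$ if $\supp x$ lies strictly to the left of $\supp y$. A \emph{convex block} is a finitely supported $b\ge0$ with $s(b)=1$. Convex blocks have norm one. If $b<b'$ are convex blocks, then $\|b-b'\|_J=\sqrt2$, because $(a-a')^2\le a^2+a'^2$ for $a,a'\ge0$.

\begin{definition}
A bounded sequence $(x_n)$ in $J$ has \emph{profile} $(g,\nu)\in J\times\R$ if $x_n\to g$ coordinatewise and $s(x_n-g)\to\nu$. We call $g$ its \emph{head} and $\nu$ its \emph{escaping mass}. For a bounded set $C$, we denote by $\widehat C$ the set of profiles of sequences in $C$.
\end{definition}

Every bounded sequence has a subsequence with a profile, and $\widehat C$ is convex when $C$ is convex.

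\begin{lemma}\label{lower}
Let $(x_n)$ be a bounded sequence in $J$ and $g$ its coordinatewise limit along $\U$. For every $y\in J$,
$$
\ulim{n}\|x_n-y\|_J^2\ge\|g-y\|_J^2+\ulim{n}\|x_n-g\|_J^2 .
$$
In particular, $\limsup_n\|x_n-y\|_J^2\ge\|g-y\|_J^2+\nu^2$ if $(x_n)$ has profile $(g,\nu)$.
\end{lemma}

\begin{proof}
For fixed $k$ we have $\ulim{n}\|P_k(x_n-g)\|_J=0$ and
$$
\|Q_k(x_n-y)\|_J\ge\|x_n-g\|_J-\|P_k(x_n-g)\|_J-\|Q_k(g-y)\|_J .
$$
Apply (\ref{pyth}) to $x_n-y$, take the limit in $n$ and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{blocks}
Let $C\subset J$ be bounded and convex, and let $(g,\nu)\in\widehat C$. There are convex blocks $b_1<b_2<\cdots$ such that $\dist(g+\nu b_j,C)\to0$.
\end{lemma}

\begin{proof}
Let $(x_n)\subset C$ have profile $(g,\nu)$. The sequence $h_n=x_n-g-\nu e_n$ has profile $(0,0)$. A gliding hump argument gives $n_1<n_2<\cdots$ and finitely supported $h_1'<h_2'<\cdots$ with $s(h_i')=0$ and $\|h_{n_i}-h_i'\|_J\to0$. For each interval $I$, at most two of the numbers $I^*(h_i')$ are nonzero. Hence $\|\sum_{i\in E}h_i'\|_J^2\le2\sum_{i\in E}\|h_i'\|_J^2$ for every finite $E$, and the averages of the $h_{n_i}$ over $2^j<i\le2^{j+1}$ tend to zero. Take as $b_j$ the corresponding average of the $e_{n_i}$.
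\end{proof}

\begin{lemma}\label{upper}
Let $(x_n)$ be bounded and coordinatewise null along $\U$, with $\ulim{n}\|x_n\|_J=1$ and $\mu:=\ulim{n}s(x_n)\ge0$. Define $\delta\ge0$ by $\delta^2+(\mu+\delta)^2=1$.
\begin{itemize}
\item[(a)] If $y$ is finitely supported and its final sums are nonnegative, then
$$\ulim{n}\|y-x_n\|_J^2\le\|y\|_J^2+2\delta\|y\|_J+1.$$
\item[(b)] If $\mu\ge\frac12$ and $z,q_1,q_2,\dots$ are convex blocks with $\min\supp q_j\to\infty$, then
$$\ulim{n}\ \limsup_j\big\|\tfrac12(z+q_j)-x_n\big\|_J^2\le\tfrac32+2\delta.$$
\end{itemize}
\end{lemma}

\begin{proof}
Truncating $x_n$ on both sides and correcting one coordinate, we find finitely supported vectors $h_n$, lying to the right of $y$ in case (a) and of $z$ in case (b), such that $s(h_n)=\mu$ and $\ulim{n}\|h_n-x_n\|_J=0$. Define $\delta_n\ge0$ by $\delta_n^2+(\mu+\delta_n)^2=\|h_n\|_J^2$, so that $\ulim{n}\delta_n=\delta$. Every initial or final sum $c$ of $h_n$ satisfies $c^2+(\mu-c)^2\le\|h_n\|_J^2$, and therefore $c\ge-\delta_n$.

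(a) Given disjoint intervals $I_k$, expand $\sum_k(I_k^*(y)-I_k^*(h_n))^2$. At most one cross term is nonzero. It equals $-2ac$, where $a$ is a final sum of $y$ and $c$ is an initial sum of $h_n$. Thus $\|y-h_n\|_J^2\le\|y\|_J^2+\|h_n\|_J^2+2\delta_n\|y\|_J$.

(b) Let $j$ be so large that $q_j$ lies to the right of $z$ and $h_n$, and expand in the same way. If an interval meets the supports of both $z$ and $q_j$, its cross terms add up to $2aa'-2\mu(a+a')$ with $a,a'\in[0,\frac12]$, which is nonpositive. Otherwise there are at most two nonzero cross terms, each at most $\delta_n$. Thus $\|\frac12(z+q_j)-h_n\|_J^2\le\frac12+\|h_n\|_J^2+2\delta_n$.
\end{proof}

\section{Two norms on the James space: definition and basic estimates}

From now on we fix $\tau>0$ such that $1/\tau$ is an integer and $1/\tau\ge100$. Put
$$
\beta=1+2\tau^2,\qquad D_n=8\tau^{-6n},\qquad \ell_n=6\tau^{-3n}\qquad(n\in\N).
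$$
Let $(c_i)_{i\ge1}$ be the sequence of period four which begins with
$$
3,\ -2,\ 1,\ -2 .
$$
Its partial sums $V_i=c_1+\dots+c_i$ run periodically through $3,1,2,0$; we set $V_0=0$. Note that $V_{D_n}=0$, $\sum_{i\le D_n}c_i^2=\ell_n^2$ and $\sum_{i\le D_n}|c_i|=\frac49\ell_n^2$.

Let $\Phi_n$ be the set of functionals
$$
\phi=\frac1{\ell_n}\sum_{i=1}^{D_n}c_iI_i^*,\qquad I_1,\dots,I_{D_n}\text{ pairwise disjoint intervals},
$$
and let $p_n(x)=\sup_{\phi\in\Phi_n}|\phi(x)|$. Write $|x|_1=\sum_i|x(i)|$. The Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{pn}
p_n(x)\le\min\Big\{\|x\|_J,\ \frac3{\ell_n}|x|_1,\ \frac49\,\ell_n\sup_I|I^*(x)|\Big\}.
\end{equation}

\begin{definition}\label{norms}
For $x\in J$ and a sign $\kappa=\pm1$, let
\begin{align*}
\|x\|_0&=\max\Big\{\|x\|_J,\ \big(\tfrac12+2\tau\big)\sup_{n\ne m}\big(p_n(x)+p_m(x)\big)\Big\},\\
\pi_n^\kappa(x)&=\sup_{\phi\in\Phi_n}\big|\beta\phi(x)-3\kappa\tau s_n(x)\big|,\\
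\|x\|_\kappa&=\max\Big\{\|x\|_0,\ \sup_n\pi_n^\kappa(x)\Big\}.
\end{align*}
We set $X_\kappa=(J,\|\cdot\|_\kappa)$, and abbreviate the indices $\pm1$ to $\pm$.
\end{definition}

The seminorm $\pi_n^\kappa$ couples the head functional $s_n$ with oscillations of length $D_n$. The second term of $\|\cdot\|_0$ is included only for the sake of Section 6.

\begin{lemma}\label{compare}
For $x,h\in J$ and finitely supported $y$,
\begin{gather}
\|x\|_J\le\|x\|_\kappa\le(1+4\tau)\|x\|_J,\label{equiv}\\
\|y+h\|_\kappa\le\max\big\{\|y+h\|_J,\ 0.1\,|y|_1+1.04\,\|h\|_J\big\}.\label{simple}
\end{gather}
In particular, $\|b\|_\kappa=1$ and $\|b-b'\|_\kappa=\sqrt2$ for convex blocks $b<b'$.
\end{lemma}

\begin{proof}
By (\ref{pn}), each of the seminorms $(\frac12+2\tau)(p_n+p_m)$ and $\pi_n^\kappa$ is bounded by $(1+4\tau)\|\cdot\|_J$ and also by $0.1\,|\cdot|_1$.
\end{proof}

The next lemma is the reason for Definition \ref{norms}.

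\begin{lemma}\label{shorten}
Let $n\in\N$ and let $a<a'<q_1<\dots<q_{D_n}$ be convex blocks with $\max\supp a\le n<\min\supp a'$. Put
$$
u=\kappa\tau(a-a'),\qquad v=\frac1{\ell_n}\sum_{i=1}^{D_n}c_iq_i .
$$
Then $\|u+v\|_\kappa\le1+\tau^2$, whereas $\|v\|_\kappa\ge1+2\tau^2$.
\end{lemma}

\begin{proof}
We have $s_n(v)=0$ and $\phi(v)=1$ for some $\phi\in\Phi_n$, which gives the second assertion. The vector $x=u+v$ is a convex combination of vectors of the same form in which all the blocks are unit vectors. To prove the first assertion we may therefore assume that we are in this case.

For an interval $E$, write $c(E)=\sum_{i\in E}c_i$ and $\omega(E)=\sum_{i\in E}c_i^2$. We claim that
\begin{equation}\label{pattern}
|c(E)|\le3,\qquad c(E)^2\le\omega(E),\qquad -2c(E)\le\omega(E).
\end{equation}
The first inequality holds because $0\le V_i\le3$. It implies the second if $E$ contains an entry $3$. Otherwise the entries of $E$ are consecutive terms of $(-2,1,-2)$, and the second inequality is checked directly. The third follows from the second unless $c(E)=-1$, and in that case $E$ contains an entry $-2$.

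By (\ref{pattern}), $\|v\|_J=1$ and $|I^*(v)|\le3/\ell_n$ for all $I$. Also $\|u\|_J=\sqrt2\tau$ and $|I^*(u)|\le\tau$. In a family of disjoint intervals at most one meets both supports, so
$$
\|x\|_J^2\le1+2\tau^2+\frac{6\tau}{\ell_n}\le(1+\tau^2)^2 .
$$
If $m\ne n$, then (\ref{pn}) yields $p_m(v)\le\frac43\min\{\ell_n/\ell_m,\ell_m/\ell_n\}\le\frac43\tau^3$, and so $p_m(x)\le2\tau$. Consequently $\|x\|_0\le1+\tau^2$, and $\pi_m^\kappa(x)\le1$ for $m\ne n$.

It remains to estimate $\pi_n^\kappa(x)$. Let $\phi\in\Phi_n$. There are disjoint intervals $E_i\subset\{1,\dots,D_n\}$ with $\ell_n^2\phi(v)=\sum_ic_i\,c(E_i)$. By (\ref{pattern}) we always have $-2c_i\,c(E_i)\le c_i^2+\omega(E_i)$, and the term $c_i^2$ can be omitted for the $\ell_n^2/18$ indices with $c_i=1$. Hence $\phi(v)\ge-\frac{35}{36}$. Since $3\kappa\tau s_n(x)=3\tau^2$, we obtain
$$
-\beta\Big(\frac{35}{36}+\sqrt2\tau\Big)-3\tau^2\le\beta\phi(x)-3\kappa\tau s_n(x)\le\beta(1+\tau^2)-3\tau^2 .
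$$
As $\tau\le0.01$, the left side is at least $-1$. The right side equals $1+2\tau^4\le1+\tau^2$.
\end{proof}

\section{Escaping mass and the heads of Lipschitz mappings}

By Lemma \ref{shorten}, a linear operator which annihilates $u$ and fixes $v$ has norm at least $(1+2\tau^2)/(1+\tau^2)$. We need a nonlinear form of this observation, in which only the total escaping mass is known to be preserved.

Fix convex blocks $b_1<b_2<\cdots$, let $S$ be their convex hull and put $N=\max\supp b_1$.

\begin{definition}
Let $F:S\to J$ be bounded and let $z$ belong to the segment $[b_1,b_2]$. We denote by $\Lambda(F,z)$ the set of profiles of all sequences of the form
$$
\big(F(\tfrac12(z+q_j))\big)_j,\qquad q_j\in S,\quad\min\supp q_j\to\infty .
$$
\end{definition}

For the identity mapping, the only such profile is $(\frac12z,\frac12)$.

\begin{theorem}\label{key}
Let $F:S\to J$ be $L$-Lipschitz for $\|\cdot\|_\kappa$, and let $\lambda,\eta\ge0$. Assume that
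\begin{itemize}
\item[(i)] $\nu\ge\lambda/2$ whenever $z\in[b_1,b_2]$ and $(g,\nu)\in\Lambda(F,z)$;
\item[(ii)] $|s_N(g)|\le\eta$ whenever $(g,\nu)\in\Lambda(F,b_1)\cup\Lambda(F,b_2)$.
\end{itemize}
Then
$$
L(1+\tau^2)\ge(1+2\tau^2)\lambda-12\tau^2\eta .
$$
\end{theorem}

\begin{proof}
Write $D=D_N$ and $\ell=\ell_N$. Let $H$ be a large integer and put $k=\tau\ell H$, which is also an integer. We shall let $H\to\infty$ at the end. The constants in the $O$-notation depend only on $\tau$, $N$ and $L$.

Let $z_0,\dots,z_H$ be the points of $[b_1,b_2]$ determined by $\{z_0,z_H\}=\{b_1,b_2\}$ and $z_{t+1}-z_t=\kappa(b_1-b_2)/H$. For $0\le t\le H$ and a set $A\subset\{3,4,\dots\}$ with $k$ elements, put
$$
x(t,A)=\frac12z_t+\frac1{2k}\sum_{i\in A}b_i\in S .
$$

\medskip

\emph{Step 1: stabilization.}
Colour each set $B=\{j_0<\dots<j_k\}\subset\{3,4,\dots\}$ by the array of numbers
$$
s_{j_i}\big(F(x(t,B\setminus\{j_i\}))\big),\qquad 0\le t\le H,\quad0\le i\le k,
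$$
rounded down to multiples of $k^{-2}$. Colour each $k$-element set $A$ in the same way by the numbers $s_N(F(x(t,A)))$. Since $F$ is bounded, finitely many colours occur. Ramsey's theorem gives an infinite set $\mathbb M\subset\{3,4,\dots\}$ and numbers $M(t,i)$, $h(t)$ such that
\begin{align}
\big|s_j(F(x(t,A)))-M(t,|A\cap[1,j]|)\big|&\le k^{-2},\label{M}\\
\big|s_N(F(x(t,A)))-h(t)\big|&\le k^{-2}\label{h}
\end{align}
for all $t$, all $k$-element sets $A\subset\mathbb M$ and all $j\in\mathbb M\setminus A$.

Moving one element of $A$ from the right of $j$ to its left changes $x(t,A)$ by a vector of norm at most $1/k$. Hence
\begin{equation}\label{Mlip}
|M(t,i+1)-M(t,i)|=O(1/k)\qquad(0\le i<k).
\end{equation}

Next fix $t$ and choose $k$-element sets $A_r\subset\mathbb M$ with $\min A_r\to\infty$ such that $(F(x(t,A_r)))_r$ has a profile $(g,\nu)$. Then $(g,\nu)\in\Lambda(F,z_t)$. Letting first $r\to\infty$ and then $j\to\infty$ in (\ref{M}), we get $|s(g)-M(t,0)|\le k^{-2}$. The opposite order gives $|s(g)+\nu-M(t,k)|\le k^{-2}$. Also $|s_N(g)-h(t)|\le k^{-2}$. By (i) and (ii),
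\begin{equation}\label{ends}
M(t,k)-M(t,0)\ge\frac\lambda2-\frac2{k^2},\qquad |h(H)-h(0)|\le2\eta+\frac2{k^2}.
\end{equation}

\medskip

\emph{Step 2: a local inequality.}
Put $K=k-3D$ and fix $0\le t<H$ and $0\le i\le K$. Choose $j_0<\dots<j_D$ in $\mathbb M$ and sets $A,A'\subset\mathbb M\setminus\{j_0,\dots,j_D\}$ as follows. They have the same $i$ elements below $j_0$ and the same $K-i$ elements above $j_D$. Between $j_{l-1}$ and $j_l$, the set $A$ has $3$ elements, $A'$ has $3+c_l$ elements, and one of these two portions contains the other. Both sets have $k$ elements, and
$$
|A\cap[1,j_l]|=i+3l,\qquad|A'\cap[1,j_l]|=i+3l+V_l\qquad(0\le l\le D).
$$
Let $q_l$ be the average of the $|c_l|$ blocks whose indices lie between $j_{l-1}$ and $j_l$ and belong to exactly one of $A$, $A'$. Then
$$
x(t+1,A')-x(t,A)=\frac\ell{2k}\Big(\kappa\tau(b_1-b_2)+\frac1\ell\sum_{l=1}^Dc_lq_l\Big),
$$
and by Lemma \ref{shorten} this vector has norm at most $\ell(1+\tau^2)/(2k)$.

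Define $\gamma_0,\dots,\gamma_D$ by requiring $\sum_{l=1}^Dc_l(\xi_l-\xi_{l-1})=\sum_{l=0}^D\gamma_l\xi_l$ for all real $\xi_0,\dots,\xi_D$. Then
\begin{equation}\label{gamma}
\sum_l\gamma_l=0,\qquad\sum_l\gamma_lV_l=\ell^2,
\end{equation}
and $\phi=\ell^{-1}\sum_l\gamma_ls_{j_l}$ belongs to $\Phi_N$. The functional $\beta\phi-3\kappa\tau s_N$ has norm at most one on $X_\kappa$. We apply it to $F(x(t+1,A'))-F(x(t,A))$ and use (\ref{M}) and (\ref{h}) to get
\begin{multline}\label{local}
\frac\beta\ell\sum_{l=0}^D\gamma_l\big[M(t+1,i+3l+V_l)-M(t,i+3l)\big]\\
\le3\kappa\tau\big[h(t+1)-h(t)\big]+\frac{L\ell(1+\tau^2)}{2k}+O(k^{-2}).
\end{multline}

\medskip

\emph{Step 3: summation.}
We sum (\ref{local}) over $0\le t<H$ and $0\le i\le K$. By (\ref{ends}) and $K+1\le k=\tau\ell H$, the right sides add up to at most
$$
6\tau^2\ell H\eta+\tfrac12L\ell H(1+\tau^2)+O(1).
$$
Split the bracket on the left side as
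$$
\big[M(t+1,i+3l+V_l)-M(t+1,i+3l)\big]+\big[M(t+1,i+3l)-M(t,i+3l)\big].
$$
The second part telescopes in $t$ to $M(H,i+3l)-M(0,i+3l)$. By (\ref{Mlip}) and $\sum_l\gamma_l=0$, the sum of these numbers with weights $\gamma_l$ is $O(1/k)$ for each $i$. The second part therefore contributes $O(1)$ in total.

The first part telescopes in $i$ to
$$
\sum_{e=1}^{V_l}\big[M(t+1,K+3l+e)-M(t+1,3l+e-1)\big],
$$
which by (\ref{Mlip}) equals $V_l\,[M(t+1,k)-M(t+1,0)]+O(1/k)$. Multiply by $\gamma_l$ and sum over $l$. By (\ref{gamma}) and (\ref{ends}), the result is at least $\ell^2\lambda/2-O(1/k)$ for each $t$. Altogether,
$$
\tfrac12\beta\ell H\lambda\le6\tau^2\ell H\eta+\tfrac12L\ell H(1+\tau^2)+O(1).
$$
Divide by $\ell H/2$ and let $H\to\infty$.
\end{proof}

\section{Stability without reflexivity: main results}

We first prove a recurrence theorem, which requires no asymptotic regularity.

\begin{theorem}\label{main}
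There is $\epsilon_0>0$, depending only on $\tau$, with the following property. Let $\kappa=\pm1$, let $C$ be a nonempty closed bounded convex subset of $X_\kappa$, and let $T:C\to C$ satisfy
$$
\limsup_m\Lip(T^m)<1+\epsilon_0 .
$$
Then $T$ has a recurrent point. If $T$ is also asymptotically regular, then it has a fixed point.
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for $\|\cdot\|_\kappa$. Let $0<\epsilon<\frac12$. Suppose that $\Lip(T^m)\le1+\epsilon$ for all large $m$ and that $T$ has no recurrent point. We show that this is impossible when $\epsilon$ is below a threshold depending only on $\tau$. In this proof $o(1)$ stands for a quantity bounded in absolute value by a function of $\epsilon$ alone which tends to $0$ with $\epsilon$. In particular, the bound does not depend on $C$, on $T$ or on any point or index chosen below.

\medskip

\emph{Step 1: an almost minimal orbit.}
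For $y\in C$, let $w(y)\in J$ be the coordinatewise limit of $(T^ny)$ along $\U$, and put
$$
r(y)=\ulim{n}\|T^ny-w(y)\|_J .
$$
For $y,z\in C$ we have $\|T^mz-z\|\le\|T^mz-T^{m+n}y\|+\|T^{m+n}y-z\|$. By (\ref{idem}) and (\ref{equiv}),
\begin{equation}\label{rec}
\ulim{m}\|T^mz-z\|\le(2+\epsilon)\ulim{n}\|T^ny-z\|\le3\big(r(y)+\|w(y)-z\|_J\big).
\end{equation}

We claim that there is $x\in C$ with $r(x)>0$ such that $r(y)\ge(1-\epsilon)r(x)$ whenever $y\in C$ and $\|w(y)-w(x)\|_J\le2r(x)$. Otherwise there is a sequence $(v_j)$ in $C$ with
$$
r(v_{j+1})\le(1-\epsilon)r(v_j),\qquad\|w(v_{j+1})-w(v_j)\|_J\le2r(v_j),
$$
where we take $v_{j+1}=v_j$ if $r(v_j)=0$. Then $(w(v_j))$ converges in norm. Its limit $z$ belongs to $C$, because $w(v_j)$ is within $J$-distance $r(v_j)$ of $C$. By (\ref{rec}) the point $z$ is recurrent, a contradiction.

After conjugating $T$ by one of the maps $y\mapsto\pm(y-w(x))/r(x)$, we may assume that $x_n:=T^nx$ satisfies
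$$
w(x)=0,\qquad r(x)=1,\qquad\mu:=\ulim{n}s(x_n)\in[0,1],
$$
and that
\begin{equation}\label{minimal}
r(y)\ge1-\epsilon\quad\text{for all $y\in C$ with }\|w(y)\|_J\le2 .
\end{equation}
Lemma \ref{upper} applies to $(x_n)$; let $\delta$ be the number defined there.

\medskip

\emph{Step 2: all points of $C$ are far from the orbit.}
By (\ref{idem}) and Lemma \ref{lower},
$$
1=\ulim{m}\ \ulim{n}\|x_{m+n}\|_J^2\ge\ulim{m}\big(\|w(x_m)\|_J^2+r(x_m)^2\big).
$$
Hence the set
$$
G=\{m:\ \Lip(T^m)\le1+\epsilon,\ \ \|w(x_m)\|_J^2+r(x_m)^2\le1+\epsilon\}
$$
belongs to $\U$. For $m\in G$, (\ref{minimal}) gives $r(x_m)\ge1-\epsilon$, and so $\|w(x_m)\|_J^2\le3\epsilon$. Lemma \ref{lower} and the triangle inequality in the Euclidean plane now yield
\begin{equation}\label{shift}
\ulim{n}\|g-x_{m+n}\|_J\ge\big(\|g\|_J^2+1\big)^{1/2}-\sqrt{3\epsilon}-\epsilon\qquad(g\in J,\ m\in G).
\end{equation}

Consider the $1$-Lipschitz function $R(y)=\ulim{n}\|y-x_n\|$ on $X_\kappa$. For $y\in C$, apply (\ref{shift}) to $g=T^my$, take the limit in $m$ along $\U$ and use Lemma \ref{lower} again. This gives
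\begin{equation}\label{Rw}
(1+\epsilon)R(y)\ge\big(\|w(y)\|_J^2+r(y)^2+1\big)^{1/2}-o(1).
\end{equation}
By (\ref{minimal}) we always have $\|w(y)\|_J^2+r(y)^2\ge(1-\epsilon)^2$. Therefore
\begin{equation}\label{far}
R(y)\ge\sqrt2-o(1)\qquad(y\in C).
\end{equation}

\medskip

\emph{Step 3: the escaping mass is almost one.}
A subsequence of $(x_n)$ has profile $(0,\mu)$. By Lemma \ref{blocks} there are convex blocks $b_1<b_2<\cdots$ and points $y_i\in C$ with
$$
\sum_i\|y_i-\mu b_i\|\le\epsilon .
$$
Since $\mu^2+2\delta\mu+1=2-2\delta^2$, Lemma \ref{upper}(a) and (\ref{simple}) give
$$
R(y_i)\le\max\big\{(2-2\delta^2)^{1/2},\ 1.14\big\}+\epsilon .
$$
Comparing with (\ref{far}), we find that
\begin{equation}\label{mass}
\delta=o(1),\qquad\mu=1-o(1).
\end{equation}
We may thus assume $\mu\ge\frac23$. Moreover, (\ref{Rw}) gives $\|w(y_i)\|_J\le1+o(1)\le2$, so that $r(y_i)\ge1-\epsilon$ by (\ref{minimal}).

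Let $S$ and $N$ be associated with $(b_i)$ as in Section 4. Define a linear map $U$ on the span of the $b_i$ by $Ub_i=y_i$. The coefficients of $z=\sum_it_ib_i$ satisfy $|t_i|\le\|z\|$, and hence $\|Uz-\mu z\|\le\epsilon\|z\|$. It follows that
\begin{equation}\label{U}
U(S)\subset C,\qquad\|U\|\le1+\epsilon,\qquad\sup_{z\in S}\|Uz-z\|=o(1).
\end{equation}
Lemma \ref{lower}, applied to the sequence $(Q_NT^my_i)_m$ and to $y=0$, shows that $\ulim{m}\|Q_NT^my_i\|_J\ge r(y_i)\ge1-\epsilon$. We can therefore fix $m\in G$ such that the mapping
$$
F=T^m\circ U:S\to C
$$
satisfies
\begin{equation}\label{tail}
\Lip(F)\le(1+\epsilon)^2,\qquad\|Q_NF(b_i)\|_J\ge1-2\epsilon\quad(i=1,2).
\end{equation}
The remaining steps verify the hypotheses of Theorem \ref{key} for $F$.

\medskip

\emph{Step 4: a lower bound for profiles.}
Let $(g,\nu)\in\widehat C$ satisfy $\|g\|_J\le1$ and $|\nu|\le1$. We claim that
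\begin{equation}\label{profile}
\|g\|_J+\nu\ge1-o(1).
\end{equation}
Put $\nu'=(\nu+3\mu)/4\in[\frac14,1]$ and $\rho=\frac14\|g\|_J+\nu'\le\frac54$. By convexity, $(\frac14g,\nu')\in\widehat C$. Lemma \ref{blocks} gives convex blocks $b_j'$ and integers $k_j<\min\supp b_j'$, with $k_j\to\infty$, such that
$$
y_j'=\tfrac14P_{k_j}g+\nu'b_j'
$$
satisfies $\dist(y_j',C)\to0$. We have $\|y_j'\|_J\le\rho$, and the final sums of $y_j'$ are nonnegative because $\nu'\ge\frac14\|g\|_J$. Apply Lemma \ref{upper}(a), together with (\ref{simple}) for $y=\nu'b_j'$ and $h=\frac14P_{k_j}g-x_n$. We obtain
$$
R(y_j')\le\max\big\{(\rho^2+2\delta\rho+1)^{1/2},\ 1.4\big\}.
$$
Since $1.4<\sqrt2$, it follows from (\ref{far}) and (\ref{mass}) that $\rho\ge1-o(1)$. As $\|g\|_J+\nu=4\rho-3\mu$, this proves (\ref{profile}).

\medskip

\emph{Step 5: $F$ almost preserves the escaping mass.}
Let $z\in[b_1,b_2]$ and let $(g,\nu)\in\Lambda(F,z)$ be the profile of $(F(a_j))$, where $a_j=\frac12(z+q_j)$. For each $n$, Lemma \ref{lower} gives
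\begin{align*}
\big(\|g-x_{m+n}\|_J^2+\nu^2\big)^{1/2}&\le\limsup_j\|T^m(Ua_j)-T^mx_n\|\\
&\le(1+\epsilon)\limsup_j\|Ua_j-x_n\|.
\end{align*}
Take the limit in $n$ along $\U$. By (\ref{shift}), the limit of the left side is at least $(\|g\|_J^2+1+\nu^2)^{1/2}-o(1)$. By (\ref{U}), (\ref{simple}), Lemma \ref{upper}(b) and (\ref{mass}), the limit of the right side is at most
$$
\max\big\{(\tfrac32+2\delta)^{1/2},\ 1.14\big\}+o(1)=(\tfrac32)^{1/2}+o(1).
$$
Thus $\|g\|_J^2+\nu^2\le\frac12+o(1)$. In particular Step 4 applies to $(g,\nu)$, and
$$
\big(\|g\|_J-\tfrac12\big)^2+\big(\nu-\tfrac12\big)^2=\|g\|_J^2+\nu^2-(\|g\|_J+\nu)+\tfrac12\le o(1).
$$
We have shown that
\begin{equation}\label{half}
\|g\|_J=\tfrac12+o(1),\qquad\nu=\tfrac12+o(1).
\end{equation}

\medskip

\emph{Step 6: $F$ almost erases the first $N$ coordinates.}
Keep the notation of Step 5 and assume that $z=b_i$ with $i\in\{1,2\}$. For large $j$ we have $\|a_j-b_i\|=\frac12\|q_j-b_i\|=1/\sqrt2$. By Lemma \ref{lower} and (\ref{tail}),
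$$
\|g-F(b_i)\|_J^2+\nu^2\le\tfrac12(1+\epsilon)^4 .
$$
Hence $\|g-F(b_i)\|_J\le\frac12+o(1)$ by (\ref{half}), and (\ref{tail}) gives $\|Q_Ng\|_J\ge\frac12-o(1)$. Using (\ref{pyth}) and (\ref{half}), we conclude that
$$
s_N(g)^2\le\|P_Ng\|_J^2\le\|g\|_J^2-\|Q_Ng\|_J^2\le o(1).
$$

\medskip

By Steps 5 and 6, Theorem \ref{key} applies to $F$ with $\lambda=1-o(1)$ and $\eta=o(1)$. It yields
$$
(1+\epsilon)^2(1+\tau^2)\ge1+2\tau^2-o(1),
$$
which is false when $\epsilon$ is small enough in terms of $\tau$. This proves the first assertion.

Finally, suppose that $T$ is asymptotically regular and let $z$ be recurrent. For every large $k$ the mapping $T^k$ is continuous, so $T^kz=\ulim{n}T^{k+n}z=\ulim{n}T^nz=z$. Therefore $Tz=T^{k+1}z=z$.
\end{proof}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{stable}
The nonreflexive spaces $X_+$ and $X_-$ have the stable FPP. More precisely, every Banach space $Y$ with $d(X_\kappa,Y)<1+\epsilon_0$ has the FPP.
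\end{theorem}

\begin{proof}
We may assume that $Y$ is $J$ with a norm satisfying $\|x\|_\kappa\le\|x\|_Y\le L\|x\|_\kappa$, where $L<1+\epsilon_0$. Let $T$ be a $\|\cdot\|_Y$-nonexpansive self-mapping of a nonempty closed bounded convex set. The mapping $\frac12(\Id+T)$ has the same fixed points as $T$, and it is asymptotically regular by Lemma \ref{ishikawa}. Its iterates are $\|\cdot\|_Y$-nonexpansive, hence $L$-Lipschitz for $\|\cdot\|_\kappa$. Apply Theorem \ref{main}.
\end{proof}

\section{The FPP for direct sums}

A norm $\|\cdot\|_Z$ on $\R^2$ is monotone if $\|(\xi,\zeta)\|_Z\le\|(\xi',\zeta')\|_Z$ whenever $0\le\xi\le\xi'$ and $0\le\zeta\le\zeta'$. The direct sum $X\oplus_ZY$ is the product $X\times Y$ with the norm $\|(\|x\|,\|y\|)\|_Z$. We shall see that the head terms of $\|\cdot\|_+$ and $\|\cdot\|_-$ cancel on a diagonal of $X_+\oplus_ZX_-$.

Call an index $n$ \emph{active} at $x\in J$ if $\max\{\pi_n^+(x),\pi_n^-(x)\}>\|x\|_0$.

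\begin{lemma}\label{active}
At most one index is active at any $x\in J$.
\end{lemma}

\begin{proof}
If $n$ is active, then $\beta p_n(x)>(1-3\tau)\|x\|_0$. Two active indices $n\ne m$ would give
$$
\|x\|_0\ge\big(\tfrac12+2\tau\big)\big(p_n(x)+p_m(x)\big)>\frac{(1+4\tau)(1-3\tau)}{1+2\tau^2}\,\|x\|_0 .
$$
This is impossible, since the last fraction is at least $1$ for $\tau\le\frac1{14}$.
\end{proof}

For $m\in\N$, let $W_m$ be the operator which collects the first $m$ coordinates at the position $m$:
$$
W_mx=s_m(x)e_m+Q_mx .
$$
Observe that
\begin{equation}\label{sW}
s_n\circ W_m=s_n\quad(n\ge m),\qquad s_n\circ W_m=0\quad(n<m).
\end{equation}

\begin{lemma}\label{merge}
For every $x\in J$ and $m\in\N$, at least one of the following holds:
\begin{itemize}
\item[(a)] $\|W_mx\|_+\le\|x\|_+$ and $\|W_mx\|_-\le\|x\|_-$;
\item[(b)] $\|W_mx\|_+=\|W_mx\|_-\le\frac12(\|x\|_++\|x\|_-)$.
\end{itemize}
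\end{lemma}

\begin{proof}
Put $y=W_mx$. For an interval $I$, the set $\tilde I=\{i:\max\{i,m\}\in I\}$ is an interval and $I^*\circ W_m=\tilde I^*$. The correspondence $I\mapsto\tilde I$ preserves disjointness. Hence $\|y\|_J\le\|x\|_J$, and $\phi\circ W_m\in\Phi_n$ for all $\phi\in\Phi_n$. It follows that $p_n(y)\le p_n(x)$ for all $n$ and that $\|y\|_0\le\|x\|_0$. By (\ref{sW}) we also have $\pi_n^\pm(y)\le\pi_n^\pm(x)$ for $n\ge m$. So (a) holds if no $n<m$ is active at $y$.

Suppose that some $n<m$ is active at $y$. It is the only active index by Lemma \ref{active}, and $s_n(y)=0$. Therefore
$$
\|y\|_+=\|y\|_-=\beta p_n(y)\le\beta p_n(x)\le\tfrac12\big(\pi_n^+(x)+\pi_n^-(x)\big),
$$
which gives (b).
\end{proof}

The mapping in the next proof is an average of nested projections, of the kind used by Fonf, M. Lin and Wojtaszczyk \cite{FLW1} to produce power bounded operators which are not mean ergodic.

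\begin{theorem}\label{sum}
For every monotone norm $\|\cdot\|_Z$ on $\R^2$, the space $X_+\oplus_ZX_-$ fails the FPP, even for affine mappings, although both summands have the stable FPP. In particular, for no $1\le p\le\infty$ is the FPP preserved by $\ell_p$-sums of two spaces.
\end{theorem}

\begin{proof}
Let $(a,b)$ maximize the product $\xi\zeta$ on the compact convex set
$$
B=\{(\xi,\zeta):\xi,\zeta\ge0,\ \|(\xi,\zeta)\|_Z\le1\}.
$$
Then $a,b>0$ and $\|(a,b)\|_Z=1$. Differentiating the product along the segment from $(a,b)$ to $(\xi,\zeta)\in B$, we get $\xi/a+\zeta/b\le2$. By homogeneity,
\begin{equation}\label{mean}
\tfrac12(\xi+\zeta)\le\|(a\xi,b\zeta)\|_Z\qquad(\xi,\zeta\ge0).
\end{equation}
Give $J$ the equivalent norm $\|x\|_d=\|(a\|x\|_+,b\|x\|_-)\|_Z$. The map $x\mapsto(ax,bx)$ embeds $(J,\|\cdot\|_d)$ isometrically into $X_+\oplus_ZX_-$. We have $\|W_mx\|_d\le\|x\|_d$ for all $x$ and $m$. This follows from monotonicity in case (a) of Lemma \ref{merge}, and from $\|(a,b)\|_Z=1$ and (\ref{mean}) in case (b).

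Consequently
$$
T=\sum_{m=1}^\infty2^{-m}W_m
$$
is a linear operator of norm at most one on $(J,\|\cdot\|_d)$. The nonempty closed bounded convex set $C=\{x\in J:x\ge0,\ s(x)=1\}$ is invariant under each $W_m$, and hence under $T$. By (\ref{sW}),
$$
s_n(Tx)=(1-2^{-n})s_n(x)\qquad(n\in\N).
$$
So $Tx=x$ forces $x=0$, and $T$ has no fixed point in $C$.
\end{proof}

\section{Further consequences}

\textbf{1. Asymptotically nonexpansive mappings.}

\medskip

Following Goebel and Kirk \cite{GK}, a Lipschitz mapping $T$ is asymptotically nonexpansive if $\limsup_n\Lip(T^n)\le1$. They proved the existence of fixed points for this class in uniformly convex spaces. The property fails in every space containing $c_0$ \cite{DLT}. For a related question about Lin's renorming of $\ell_1$, see \cite[Problem 1]{BS}.

Recall that a norm is locally uniformly rotund (LUR) if $\|u_n\|\to\|u\|$ and $\|u_n+u\|\to2\|u\|$ imply $u_n\to u$. On a separable Banach space, every equivalent norm can be approximated, uniformly on bounded sets, by equivalent LUR norms \cite[Chapter II]{DGZ}. Hence there are spaces $Y$ as in the next statement, and they are not reflexive.

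\begin{corollary}
Let $Y$ be an LUR Banach space with $d(X_\kappa,Y)<1+\epsilon_0$. Every asymptotically nonexpansive self-mapping $T$ of a nonempty closed bounded convex subset of $Y$ has a fixed point.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the set $C_0$ of recurrent points is nonempty. It is closed because the iterates are equi-Lipschitz, and it is $T$-invariant because $T$ is continuous. For $y,z\in C_0$,
$$
\|Ty-Tz\|=\ulim{n}\|T^{n+1}y-T^{n+1}z\|\le\|y-z\| .
$$
In view of Theorem \ref{stable}, it suffices to show that $C_0$ contains the midpoint $v$ of $y$ and $z$. Put $u=\frac12(z-y)$, $u_n=T^nv-y$ and $u_n'=z-T^nv$. The limits of $\|u_n\|$ and $\|u_n'\|$ along $\U$ are at most $\|u\|$, while
$$
\|u_n+u\|=\|3u-u_n'\|\ge3\|u\|-\|u_n'\| .
$$
Thus $\|u_n\|\to\|u\|$ and $\|u_n+u\|\to2\|u\|$ along $\U$. Since the norm is LUR, $u_n\to u$ along $\U$, which means that $v\in C_0$.
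\end{proof}

\medskip

\textbf{2. The set of norms with the FPP.}

\medskip

By Theorem \ref{stable}, the equivalent norms on $J$ with the FPP form a set with nonempty interior. For $\ell_1$ the corresponding interior is empty \cite{DB}. Letting $\tau\to0$ in (\ref{equiv}), we see that $\|\cdot\|_J$ is a limit of interior points, although it fails the FPP because each $W_m$ has $J$-norm one. Finally, this set of norms is not convex: the proof of Theorem \ref{sum} shows that $\frac12(\|\cdot\|_++\|\cdot\|_-)$ fails the FPP.

\medskip

\textbf{3. Mean ergodic operators.}

\medskip

Fonf, M. Lin and Wojtaszczyk \cite{FLW2} renormed quasi-reflexive spaces so that all linear contractions are mean ergodic. In $X_\kappa$ this property is both hereditary and stable: \emph{every linear operator $A$ on a closed subspace of $X_\kappa$ with $\sup_n\|A^n\|<1+\epsilon_0$ is mean ergodic.} Indeed, $A$ is nonexpansive for the norm $\sup_{n\ge0}\|A^nx\|_\kappa$. Lemma \ref{ishikawa} and Theorem \ref{main}, applied to $\frac12(\Id+A)$, give a fixed point of $A$ in the closed convex hull of each orbit. For a power bounded operator this implies the norm convergence of the Ces\`aro means of each orbit \cite[Section 2.1]{Kr}.

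\medskip

\textbf{4. Limits of the results.}

\medskip

The constant $\epsilon_0$ given by the proof is very small, and we have not tried to optimize it. For uniformly Lipschitzian mappings which are not asymptotically regular, Theorem \ref{main} provides a recurrent point, and we do not know whether there must be a fixed point. The set $C$ in the proof of Theorem \ref{sum} is not weakly compact, so that theorem does not address the weak fixed point property of direct sums.

\end{document}
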